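\documentclass[a4paper,12pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\NNN}{\operatorname{NNN}}
\newcommand{\Neg}{\operatorname{Neg}}

\begin{document}

\title{Bicritical snarks from three negators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mazák, Rajník, and Škoviera that
three feasible perfect negators, arranged around a common vertex, form a
bicritical snark. The idea is to contract two of the negators to single
vertices and to lift a colouring of the resulting smaller snark. We also
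replace the computer-assisted argument which turns the theorem into an
infinite family with an argument based on hamiltonian cycles. Finally, we
show that the assumption of perfectness is redundant, and that one of the
three negators may be taken from an arbitrary bicritical snark.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify a construction of bicritical
snarks. A snark is a connected cubic graph with no proper
$3$-edge-colouring, and it is bicritical if such a colouring appears as
soon as any two vertices are removed. Nedela and Škoviera~\cite{NS} showed
that these are precisely the snarks which admit no proper reduction.
Proving that a construction yields snarks is often easy. Bicriticality
tends to be more laborious, since a colouring has to be supplied for every
pair of vertices.

One of the oldest constructions of snarks is due to
Loupekine~\cite{Isaacs76}. Its building blocks, now called negators, are
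snarks with a path of length two removed. Their colourings were studied by
Máčajová and Škoviera~\cite{MS}. In their survey of the structure of small
snarks, Mazák, Rajník, and Škoviera~\cite{MRS} repeatedly met snarks
composed of three negators and one further vertex. They singled out a class
of \emph{feasible} negators and proved that any three feasible perfect
negators give a bicritical snark \cite[Theorem~15]{MRS}. This theorem is
our subject. We do not revisit the computer census of snarks of order at
most $36$ which motivated it.

The proof in \cite{MRS} builds three different colourings, according to the
position of the removed vertices. The first comes from a separate analysis
of the colouring set of two joined negators. The other two are assembled
from colourings of the individual negators by matching the flows through
their connectors. In Section~\ref{sec:main} we use one construction for all
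pairs of vertices. We contract two negators, which gives back the snark
that the third one came from, and we lift a colouring of this snark. No
flows have to be computed, and the proof needs only the definitions
collected in Section~\ref{sec:negators}.

Two of our ingredients come from \cite{MRS}: the view of the graph as a
snark with two negators substituted for a path, and the pairing of
conditions (F2) and (F3) below in neighbouring negators. The simplification
lies in noticing that the substitution still works when a removed vertex
lies inside the substituted part.

The remaining sections are not needed for the proof of the theorem. In
Section~\ref{sec:family} we supply it with infinitely many feasible
negators, taken from the Isaacs flower snarks. In \cite{MRS} their
feasibility rests on a result about essential pairs of edges~\cite{CS}, a
computer check of $J_5$, $J_7$, and $J_9$, and an induction. We read the
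required colourings off hamiltonian cycles instead. We also prove that
every feasible negator is perfect, a point left undecided in \cite{MRS}.
In Section~\ref{sec:beyond} we show that only two of the three negators
need to be feasible, provided that the third comes from a bicritical snark.

\section{Negators and their colourings}
\label{sec:negators}

A \emph{multipole} is a finite cubic graph in which edges may have free
ends. When vertices are removed from a cubic graph, we keep the edges
incident with them, so that a multipole results. Our colours are the three
nonzero elements of $\mathbb{Z}_2\times\mathbb{Z}_2$, and we denote their
set by~$\K$. \emph{The letters $a$, $b$, $c$ always stand for the three
colours in some order.}

An assignment of colours to edges is \emph{proper} at a vertex if the three
colours meeting there are distinct or, equivalently, have sum $0$. It is a
\emph{colouring} if it is proper everywhere. Summing over all vertices
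gives the \emph{parity lemma}~\cite{Descartes}: in a colouring of a
multipole, the colours of the free ends have sum~$0$.

It will be convenient to leave removed vertices in place. For a set $D$ of
vertices of $M$, a \emph{$D$-colouring} of $M$ is an assignment of colours
to all edges which is proper at each vertex outside $D$. This is the same
thing as a colouring of $M-D$. Thus a \emph{bicritical snark} is an
uncolourable cubic graph which has an $\{x,y\}$-colouring for any two
distinct vertices $x$ and $y$. Such a graph is automatically connected,
for otherwise $x$ and $y$ could be chosen outside an uncolourable
component.

Let $uwv$ be a path in a snark $G$. As in \cite[Section~8]{MRS}, we assume
that $G$ has girth at least $5$. The \emph{negator} $N=\Neg(G;u,v)$ is the
multipole $G-\{u,w,v\}$ with the edges $uw$ and $wv$ discarded. It has five
dangling edges: a pair $I=\{i,i'\}$ coming from $u$, a pair $O=\{o,o'\}$
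coming from $v$, and an edge $r$ coming from $w$. The pairs $I$ and $O$ are
its \emph{connectors}. The \emph{boundary} of an assignment of colours is
the list of its values on $(i,i',o,o',r)$.

In every colouring of $N$ \emph{exactly one connector is monochromatic}.
If both were, the parity lemma would give $r$ the value $0$. If neither
were, we could colour $G$ by giving $uw$ the sum of the colours on $I$ and
$wv$ the sum of the colours on $O$. By the parity lemma, the boundary of a
colouring therefore has the form
\[
(a,b,q,q,c)\quad\text{or}\quad(q,q,a,b,c),\qquad q\in\K .
\]
The negator is \emph{perfect} if all these boundaries occur. In other
words, when one connector of a perfect negator is given any single colour,
the other three dangling edges can be coloured just like the edges at a
vertex.

The following is \cite[Definition~12]{MRS} in our notation.

\begin{definition}
A negator $N=\Neg(G;u,v)$ is \emph{feasible} if it satisfies the following
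conditions.
\begin{itemize}
\item[(F1)] For any two distinct vertices $x$ and $y$ of $N$, the snark
$G$ has an $\{x,y\}$-colouring.
\item[(F2)] For every $t\in\{u,v\}$, every vertex $x$ of $N$, and any two
edges at $t$, the snark $G$ has a $\{t,x\}$-colouring in which these two
edges have the same colour.
\item[(F3)] For every vertex $y$ of $N$, there are $\{y\}$-colourings of
$N$ with boundaries $(a,a,b,b,a)$ and $(a,a,b,b,b)$.
\end{itemize}
\end{definition}

Since colours can be permuted, the choice of $a$ and $b$ in (F3) is
immaterial.

\section{Bicritical snarks of type NNN}
\label{sec:main}

For $j\in\{1,2,3\}$ let $N_j=\Neg(G_j;u_j,v_j)$ be a negator obtained by
removing a path $u_jw_jv_j$, with connectors $I_j$ and $O_j$ and fifth
dangling edge $r_j$. Join $O_j$ to $I_{j+1}$ in either of the two possible
ways, with indices taken modulo $3$, and attach $r_1$, $r_2$, and $r_3$ to
a new vertex $z$. The resulting cubic graph is denoted by
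$\NNN(N_1,N_2,N_3)$; see Figure~\ref{fig:contract}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  blk/.style={draw,rounded corners,fill=white,minimum size=8mm},
  vx/.style={circle,fill,inner sep=1.6pt}]
\draw[double distance=3pt] (90:1.9)--(330:1.9)--(210:1.9)--cycle;
\draw (0,0)--(90:1.9) (0,0)--(210:1.9) (0,0)--(330:1.9);
\node[blk] at (90:1.9) {$N_1$};
\node[blk] at (330:1.9) {$N_2$};
\node[blk] at (210:1.9) {$N_3$};
\node[vx,label=below:$z$] at (0,0) {};
\node at (0,-1.35) {$F$};
\draw[->] (2.5,0.4)--(3.7,0.4);
\begin{scope}[xshift=6.2cm]
\node[blk] (n) at (90:1.9) {$N_1$};
\node[vx,label=below:$w_1$] (w) at (0,0) {};
\node[vx,label=below:$v_1$] (v) at (330:1.9) {};
\node[vx,label=below:$u_1$] (u) at (210:1.9) {};
\draw (u)--(w)--(v) (w)--(n);
\draw (n) to[bend left=8] (v) (n) to[bend right=8] (v);
\draw (n) to[bend left=8] (u) (n) to[bend right=8] (u);
\end{scope}
\end{tikzpicture}
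\caption{The graph $\NNN(N_1,N_2,N_3)$ and its contraction to $G_1$}
\label{fig:contract}
\end{figure}

\begin{theorem}[Mazák, Rajník, and Škoviera \cite{MRS}]\label{thm:main}
Let $N_1$, $N_2$, and $N_3$ be feasible perfect negators. Then
$X=\NNN(N_1,N_2,N_3)$ is a bicritical snark.
\end{theorem}

\begin{proof}
Any two of the three pairs $O_1$, $O_2$, $O_3$ are the connectors of one
negator. In a colouring of $X$ exactly one of any two would be
monochromatic, which is impossible. Hence $X$ is uncolourable.

Let $F=O_2=I_3$. Deleting $F$ and shrinking $N_2$ and $N_3$ to single
vertices turns $X$ into $G_1$, with $N_2$, $z$, and $N_3$ becoming $v_1$,
$w_1$, and $u_1$, respectively. Given distinct vertices $x$ and $y$ of $X$,
we colour the edges of $G_1$ properly at $u_1$, and extend the assignment
over $N_2$ so that $F$ is monochromatic. By cyclic symmetry, only two
cases arise.

\medskip
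\noindent\underline{Case 1:} $x,y\in V(N_1)$. Take an $\{x,y\}$-colouring
of $G_1$, which exists by (F1). It is proper at $v_1$. As $N_2$ is perfect,
it extends to a colouring of $N_2$ with $F$ monochromatic.

\medskip
\noindent\underline{Case 2:} $x\in V(N_1)\cup\{z\}$ and $y\in V(N_2)$. Take
an $\{x,v_1\}$-colouring of $G_1$ with $O_1$ monochromatic. For $x\ne z$ it
exists by (F2). For $x=z$, colour the perfect negator $N_1$ with boundary
$(a,b,c,c,c)$ and give both edges of $u_1w_1v_1$ the colour $c$. Now $I_2$
and $r_2$ carry colours of the form $(a,a,a)$ or $(a,a,b)$. By (F3), these
extend to a $\{y\}$-colouring of $N_2$ with $F$ monochromatic.

\medskip
In either case $I_3=F$ is monochromatic, and the other three dangling edges
of $N_3$ have distinct colours because they meet at $u_1$. As $N_3$ is
perfect, the assignment extends over $N_3$ to an $\{x,y\}$-colouring of~$X$.
\end{proof}

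\section{An infinite family without a computer}
\label{sec:family}

We first show that perfectness never has to be verified separately. Recall
that in a coloured multipole the edges with two given colours form disjoint
cycles and paths, called \emph{Kempe chains}. Each of the paths connects
two free ends, and switching the two colours along a chain gives another
colouring. The next lemma is due to Máčajová and Škoviera~\cite{MS}; we
include a proof for completeness.

\begin{lemma}\label{lem:kempe}
If a negator has a colouring with $O$ monochromatic and a colouring with
$I$ monochromatic, then it is perfect.
\end{lemma}

\begin{proof}
Consider a colouring with boundary $(a,b,q,q,c)$, and let $p\ne q$ be a
colour such that $c\in\{p,q\}$. The dangling edges coloured $p$ or $q$ are
$o$, $o'$, $r$, and one edge of $I$. The chain in these colours that starts
at $r$ cannot end in $O$, since switching it would leave neither connector
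monochromatic. Hence $o$ and $o'$ are the ends of one chain, and switching
it gives the boundary $(a,b,p,p,c)$. The colour of $O$ can thus be changed
from any colour to $c$, and from $c$ to any colour. Permuting the colours,
we obtain all boundaries with $O$ monochromatic. The argument for $I$ is
symmetric.
\end{proof}

\begin{proposition}\label{prop:perfect}
Every feasible negator is perfect.
\end{proposition}

\begin{proof}
Let $x$ be the vertex of $N=\Neg(G;u,v)$ incident with $r$. By (F2), there
is a $\{v,x\}$-colouring of $G$ with $O$ monochromatic. It is proper at
$u$, so $I$ has two distinct colours $a$ and $b$. By the parity lemma for
$N-x$, the colours of the two edges at $x$ other than $r$ have sum $a+b=c$.
Recolouring $r$ with $c$ yields a colouring of $N$ with $O$ monochromatic.
By symmetry there is also one with $I$ monochromatic, and
Lemma~\ref{lem:kempe} applies.
\end{proof}

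Feasibility, in turn, can be certified by long cycles. A graph is
\emph{$K_1$-hamiltonian} if deleting any vertex leaves a hamiltonian graph,
and \emph{$K_2$-hamiltonian} if deleting any two adjacent vertices does.
The Petersen graph has both properties (see \cite{GRWZ}).
Steffen~\cite{Steffen} proved that $K_1$-hamiltonian snarks are bicritical,
and Zamfirescu~\cite{Zam} that $K_2$-hamiltonian snarks are critical. The
familiar device of colouring a long cycle alternately gives more.

\begin{proposition}\label{prop:ham}
If a snark $G$ is both $K_1$-hamiltonian and $K_2$-hamiltonian, then every
negator $N=\Neg(G;u,v)$ is feasible.
\end{proposition}

\begin{proof}
Let $t$ and $x$ be distinct vertices of $G$, and let $C$ be a cycle missing
only $t$. Colour the edges outside $C$ with $a$. Starting at $x$, colour
the edges of $C$ alternately with $b$ and $c$. This is a
$\{t,x\}$-colouring in which all edges at $t$ have the same colour, so
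(F1) and (F2) hold.

Next, let $y\in V(N)$ and let $C$ be a cycle missing only $u$ and $w$. It
contains $y$ and both edges of $O$. Colour the edges outside $C$ with $a$.
Colour each of the two paths of $C$ from $v$ to $y$ alternately with $b$
and $c$, starting with $b$. On $N$ this is a $\{y\}$-colouring with
boundary $(a,a,b,b,a)$. Exchanging $u$ with $v$ and $a$ with $b$ gives the
boundary $(a,a,b,b,b)$, so (F3) holds.
\end{proof}

For odd $k\ge5$, the flower snark $J_k$ of Isaacs~\cite{Isaacs75} is a ring
of $k$ claws. The leaves of consecutive claws are joined by a matching, and
following these matchings once around the ring permutes the three leaves of
a claw by a transposition. We claim no novelty for the next lemma. Its
first half is in Fiorini~\cite{Fiorini}, and we believe that the second is
known from the study of $K_2$-hamiltonian graphs begun in \cite{Zam}. A
direct proof is short.

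\begin{lemma}\label{lem:flower}
For every odd $k\ge5$, the snark $J_k$ is $K_1$-hamiltonian and
$K_2$-hamiltonian.
\end{lemma}

\begin{proof}
In a row of consecutive claws the leaves lie on three paths, which we call
\emph{rails}. Let $h_j$ be the centre of the $j$-th claw and $\ell_j^s$ its
leaf on rail $s$. Let $s$, $t$, $p$ be the three rails in any order. Two
consecutive claws are covered by the path
\[
\ell_1^s\,\ell_2^s\,h_2\,\ell_2^p\,\ell_1^p\,h_1\,\ell_1^t\,\ell_2^t ,
\]
which enters on rail $s$ and leaves on rail $t$. A single claw is covered
by the two paths $\ell_1^t h_1\ell_1^s$ and $\ell_1^p$, which enter
avoiding $s$ and leave avoiding $t$. Any two vertices of a triangle, equal
or not, are joined by a walk of each length $m\ge2$. By concatenation we
therefore obtain the following for every $m\ge 2$ and any two rails $s$ and
$t$, equal or not.
\begin{itemize}
\item[(i)] A row of $2m$ claws has a spanning path which enters on $s$,
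leaves on $t$, and uses all three edges between the first two claws.
\item[(ii)] A row of $m$ claws is covered by two disjoint paths running
from one end to the other, which enter avoiding $s$ and leave avoiding $t$.
Together with $s\mapsto t$, they permute the rails by a product of $m$
transpositions.
\end{itemize}

If a leaf is deleted, the rest of its claw is a path. By (i), it can be
closed to a hamiltonian cycle through the other $k-1$ claws.

If a centre is deleted, suppress its three leaves to obtain a ring of $k-1$
claws. Cut this ring into a row so that the suppressed leaves lie between
the first two claws. Then (i), applied to the two ends of one severed edge,
gives a hamiltonian cycle.

If two adjacent leaves are deleted, what remains of their claws is a pair
of paths. By (ii), they can be joined into a hamiltonian cycle through the
other $k-2$ claws.

Finally, if a centre and one of its leaves are deleted, apply (ii) to the
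other $k-1$ claws, avoiding the deleted leaf at both ends. With the two
remaining leaves we get a $2$-factor. One round of the ring permutes the
leaves of the damaged claw by a product of $(k-1)+1$ transpositions. This
odd permutation fixes the deleted leaf, so it exchanges the other two.
Hence the $2$-factor is a single cycle.
\end{proof}

By Lemma~\ref{lem:flower} and Propositions~\ref{prop:ham}
and~\ref{prop:perfect}, all negators of the flower snarks $J_k$ with
$k\ge5$ are feasible and perfect. This recovers
\cite[Proposition~16]{MRS}, and by Theorem~\ref{thm:main} any three of
these negators form a bicritical snark.

\section{Beyond feasible negators}
\label{sec:beyond}

It is asked in \cite[Section~8]{MRS} whether $\NNN(N_1,N_2,N_3)$ is
bicritical whenever all three negators come from bicritical snarks. We do
not settle this question, but the contraction argument allows one of the
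three to be arbitrary.

\begin{theorem}\label{thm:two}
If $N_1$ is a negator of a bicritical snark $G_1$, and $N_2$ and $N_3$ are
feasible negators, then $\NNN(N_1,N_2,N_3)$ is a bicritical snark.
\end{theorem}

\begin{proof}
A $\{v_1,w_1\}$-colouring of $G_1$ is proper at $u_1$, so it restricts to a
colouring of $N_1$ with $O_1$ monochromatic. By symmetry and
Lemma~\ref{lem:kempe}, $N_1$ is perfect. So are $N_2$ and $N_3$, by
Proposition~\ref{prop:perfect}.

We follow the proof of Theorem~\ref{thm:main}. Case~1 covers the pairs
inside one negator and, since $G_1$ is bicritical, all pairs in
$V(N_1)\cup\{z\}$. Case~2 covers the remaining pairs disjoint from
$V(N_1)$. Feasibility is symmetric in $u$ and $v$, so after reversing the
ring if necessary we are left with $x\in V(N_1)$ and $y\in V(N_2)$.

Call a triple of colours on $(i_2,i_2',r_2)$ \emph{good} if it extends to a
$\{y\}$-colouring of $N_2$ with $O_2$ monochromatic. Triples $(a,b,c)$ are
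good because $N_2$ is perfect, and triples $(a,a,a)$ and $(a,a,b)$ are good
by (F3). By (F2), there is a $\{v_2,y\}$-colouring of $G_2$ with $O_2$
monochromatic. It is proper at $u_2$ and $w_2$, so the two colours on $I_2$
are distinct and $r_2$ has one of them. After renaming $i_2$ and $i_2'$ if
necessary, the triples $(a,b,a)$ are thus good as well. Only triples of
the form $(b,a,a)$ can fail to be good.

Take an $\{x,v_1\}$-colouring of $G_1$. If its triple at $v_1$ is
$(b,a,a)$, switch the Kempe chain of $G_1-\{x,v_1\}$ in colours $a$ and $b$
that starts with $i_2$. The triple becomes $(a,a,a)$, $(a,b,a)$, or
$(a,a,b)$. We may therefore assume that it is good, and extend the
assignment over $N_2$ and then over $N_3$ as before.
\end{proof}

The negator of the Petersen graph is feasible by
Proposition~\ref{prop:ham}. Theorem~\ref{thm:two} thus shows that
substituting two Petersen negators for a path of length two, an operation
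which produces many of the small snarks listed in \cite{MRS}, always
preserves bicriticality.

\end{document}
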